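\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\C}{\mathfrak C}
\newcommand{\R}{\mathcal R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Vaught's Conjecture and Borel Complexity for Ordered Structures Interpretable in O-Minimal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be the complete theory of a linearly ordered structure, in a countable language, which is interpretable in a dense o-minimal structure. The interpretation may have any dimension. We determine the Borel complexity of isomorphism for the countable models of $T$: it is smooth, Borel equivalent to $F_2$, or Borel complete, and we characterize each case. Borel completeness has exactly two causes. One is Mayer's nonsimplicity, and the other does not occur in o-minimal theories.

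It follows that $T$ has either $2^{\aleph_0}$ or exactly $3^n6^c$ countable models, so Vaught's conjecture holds for $T$. This extends the theorems of Mayer and of Rast and Sahota from dense o-minimal structures to all the ordered structures they interpret.
\end{abstract}

\section{Introduction}

Mayer \cite{Mayer} proved that a countable o-minimal theory has either $2^{\aleph_0}$ or $3^n6^c$ countable models. Rast and Sahota \cite{RS} then showed that its isomorphism relation is smooth, equivalent to $F_2$, or Borel complete. Both theorems concern the o-minimal line itself. O-minimal geometry, however, is mostly about sets of higher dimension. Such a set, equipped with some of its definable relations, has a theory of its own, and the countable models of that theory need not come from models of the o-minimal one.

We classify these theories whenever one of the relations is a linear order. This covers every ordered semialgebraic structure, every ordered structure definable in $\mathbb R_{\mathrm{an},\exp}$, and all their ordered reducts.

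Two examples show what is new. Order $\mathbb Q^2$ lexicographically and name the sets $\{(x,y):y>n\}$ for $n\in\omega$. There are no interesting definable functions, yet the theory is Borel complete, because the type at the top of each vertical fiber can be realized or omitted independently. If we also name the relation ``same second coordinate,'' these types become tied together and only three countable models remain. For the second example, name instead the sets $\{(x,y):x<q\}$ for $q\in\mathbb Q$. This theory has no isolated $1$-types, so the prime models used in \cite{Mayer,RS} are unavailable.

We show that every element can be analyzed in finitely many steps by o-minimal types in imaginary sorts, which we call \emph{lines}. A line is \emph{nonsimple} if it has a definable permutation other than the identity. A nonisolated line over finitely many parameters is \emph{unrooted} if it is not a definable copy of part of a line over $\emptyset$. Precise definitions are in Section~2.

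\begin{thm}\label{main}
Let $T$ be a complete theory of infinite linearly ordered structures in a countable language. Suppose some model of $T$ is interpretable, with parameters, in an o-minimal expansion of a dense linear order.
\begin{enumerate}
\item If $T$ has no nonsimple or unrooted lines and is small, then $(\Mod(T),\cong)$ is smooth. The number of countable models is either $2^{\aleph_0}$ or $3^n6^c$ with $n,c\in\omega$.
\item If $T$ has no nonsimple or unrooted lines and is not small, then $(\Mod(T),\cong)$ is Borel equivalent to $F_2$.
\item If $T$ has a nonsimple line or an unrooted line, then $(\Mod(T),\cong)$ is Borel complete.
\end{enumerate}
\end{thm}

We finish with three corollaries. Vaught's conjecture holds even when the order is only definable with parameters. Naming finitely many constants does not affect Borel completeness. And $T$ is Borel complete if it defines an infinite group.

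The closest earlier extensions of Mayer's theorem restrict either the definable subsets of the universe or the arity of the theory. Kulpeshov \cite{Kul} treated weakly o-minimal theories of finite convexity rank. Moconja and Tanovi\'c treated binary stationarily ordered theories \cite{MT1}, and weakly quasi-o-minimal theories which are rosy or almost $\aleph_0$-categorical \cite{MT2}. For colored orders, Vaught's conjecture is due to Rubin \cite{Rubin} and the Borel complexities were found by Rast \cite{Rast}. The theories in Theorem~\ref{main} need not be binary, and they can have any finite dp-rank, whereas weakly quasi-o-minimal theories are dp-minimal.

Linear orders definable in o-minimal structures were described by Onshuus and Steinhorn \cite{OS} and by Ramakrishnan \cite{Ram}. Their lexicographic coordinates are definable in the ambient structure, and we need coordinates definable in $T$. Hasson and Onshuus \cite{HO} showed that an unstable structure interpretable in a dense o-minimal one interprets some o-minimal order. From \cite{RS} we take faithful types and the idea of recovering a linear order from a tail of the Archimedean classes. The invariants in Section~3 are Mayer's, and the division into cuts and non-cuts is Marker's \cite{MarkerOT}.

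The order cannot be dropped from Theorem~\ref{main}. The complex field is interpretable in the real field and its theory has $\aleph_0$ countable models. The theory of binary refining equivalence relations has a model interpretable in $(\mathbb Q,<)$, and its isomorphism relation is neither Borel nor Borel complete \cite{URL}. We do not settle Vaught's conjecture for unordered structures, or for arbitrary weakly o-minimal theories.

\section{Background and Proof Outline}

Fix $T$ as in Theorem~\ref{main}. Let $\R$ be a special model of the o-minimal theory, of large cofinality. The structure $\C$ which it interprets is then a monster model of $T$. ``Definable'' means definable with parameters in $\C^{eq}$, and ``$\R$-definable'' means definable with parameters in $\R^{eq}$. Elements, types and small parameter sets belong to $\C^{eq}$, and $\cl$ is definable closure there. We identify a model $M$ with $M^{eq}$ when speaking of the types it realizes. An element of an $A$-definable linear order is algebraic over $A$ only if it lies in $\cl(A)$.

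\subsection{O-Minimality}

We use the usual dimension of $\R$-definable sets; see \cite{vdD}, and \cite{Gag,EPR} for imaginary sorts. A nonempty set has dimension $0$ exactly when it is finite. The dimension of a finite union is the largest dimension of its parts. If $X\to Y$ is an $\R$-definable surjection, then the set $Y_k$ of points whose fiber has dimension $k$ is $\R$-definable, and
\[
\dim X=\max_k\,(k+\dim Y_k).
\]
In particular, only finitely many fibers have dimension $\dim X$, and the finite members of a definable family have bounded size. Automorphisms of $\C$ need not preserve dimension.

\begin{lemma}\label{curve}
If $X$ is an infinite $\R$-definable linear order, there is a strictly monotone $\R$-definable map from an open interval of $\R$ into $X$.
\end{lemma}
\begin{proof}
Write $X$ as the image of a subset of $\R^m$. If some slice $\{t\}\times\R^{m-1}$ has infinite image, we can reduce $m$. Otherwise the images of the slices have bounded size, and for some $k$ the map sending $t$ to the $k$th point of the image has infinite range. Only finitely many fibers of this map are infinite, so it restricts to an injection $\gamma$ on an interval. By cell decomposition, on a smaller interval the truth value of $\gamma(s)<\gamma(t)$ is the same for all $s<t$.
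\end{proof}

The next proof adapts an argument of Ramakrishnan \cite[Section 4]{Ram}. Intervals are always assumed to have more than one point.

\begin{lemma}\label{thin}
Let $X$ be an infinite $\R$-definable dense linear order. If $W\subseteq X$ is $\R$-definable and contains no interval, then $\dim W<\dim X$.
\end{lemma}
\begin{proof}
We induct on $n=\dim X$. Put $x\approx y$ if the set of points between $x$ and $y$ has dimension less than $n$. This is a convex equivalence relation. Every class $K$ has dimension less than $n$. Otherwise $\{(x,z,y)\in K^3:x<z<y\}$ would have dimension $3n$, although its fibers over the pairs $(x,y)$ have dimension less than $n$.

By induction, $\dim(W\cap K)<\dim K$ for each infinite class $K$. Hence the part of $W$ lying in infinite classes has dimension less than $n$. It remains to show that only finitely many points of $W$ form singleton classes.

If there are infinitely many, Lemma~\ref{curve} gives a monotone map $\gamma$ into them, say increasing. For $x$ between two values of $\gamma$, let $\tau(x)=\sup\{t:\gamma(t)\le x\}$. The fiber of $\tau$ over $t$ is convex and contains $\gamma(t)$. For all but finitely many $t$ it has dimension less than $n$, and so it equals $\{\gamma(t)\}$. Thus the range of $\gamma$ contains an interval of $X$, a contradiction.
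\end{proof}

Consequently no definable set is both dense and codense in an interval. So the boundary of a definable subset of $X$ contains no interval, and has smaller dimension than $X$.

\subsection{Lines}

\begin{definition}
A \emph{line} over $A$ is a nonalgebraic type $p\in S(A)$ such that $p(\C)$ is a convex subset of an $A$-definable dense linear order, and every relatively definable subset of $p(\C)$ is a finite Boolean combination of sets $x<c$ and $x=c$, with $c\in p(\C)$.

A \emph{tower} over $A$ is a finite sequence $\bar e$ such that each $\tp(e_i/Ae_{<i})$ is a line.
\end{definition}

A line $p$ is \emph{closed on the left} if $\{x\in p(\C):x\le c\}$ is definable for $c\models p$, and \emph{open on the left} otherwise; likewise on the right. It is isolated exactly when both sides are closed. It is a \emph{non-cut} if exactly one side is open, and a \emph{cut} if both are. It is \emph{tame} if $p(\C)$ is contained in a definable convex set whose induced structure is o-minimal. By compactness that set can be taken $A$-definable. Isolated lines are tame.

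Finitely many bounded intervals of lines, placed end to end, form an o-minimal structure. We may therefore apply monotonicity and cell decomposition to them.

\begin{lemma}\label{link}
Let $p$ and $q$ be lines over $A$.
\begin{enumerate}
\item If $A'\supseteq A$, each nonalgebraic extension of $p$ to $A'$ is a line, determined by its position relative to $\cl(A')\cap p(\C)$. In particular, if $\cl(A')$ omits $p$, then $p$ is complete over $A'$.
\item If an $A$-definable function $g$ takes a realization of $p$ to a realization of $q$, then it is a monotone bijection $p(\C)\to q(\C)$. It is also a monotone bijection between some $A$-definable convex sets containing them.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the finitely many boundary points in $p(\C)$ of an $A'$-definable set lie in $\cl(A')$.

For (2), $g$ maps $p(\C)$ onto $q(\C)$ since the types are complete. It maps some bounded interval into a bounded interval, so near some point it is constant or strictly monotone. Since $p$ is complete, the same behavior occurs near every point. Bounded intervals of $p(\C)$ are definably connected, so $g$ is constant or strictly monotone throughout, and it is not constant. The last assertion follows by compactness.
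\end{proof}

We call such a $g$ a \emph{link}. Links preserve tameness and the number of open sides. Applied to the identity map, this shows that these notions do not depend on the order chosen for a line.

A \emph{gap} in a linear order is a nonempty proper initial segment which has no greatest element and whose complement has no least element.

\begin{lemma}\label{minimal}
Let $X$ be an $A$-definable dense linear order and let $e\in X\setminus\cl(A)$. Suppose that no element of $\cl(Ae)\setminus\cl(A)$ lies in an $A$-definable linear order of dimension less than $\dim X$. Then $p=\tp(e/A)$ is a line in $X$.
\end{lemma}
\begin{proof}
The hypothesis has two consequences. First, by Lemma~\ref{thin}, every $A$-definable subset of $X$ containing $e$ contains an interval. Second, if the class of $e$ under an $A$-definable convex equivalence relation is infinite, then that class is $A$-definable. This is because the infinite classes form an order of smaller dimension.

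If $W\ni e$ is $A$-definable, then $e$ is not on the boundary of $W$. Its convex component in $W$ is therefore infinite, hence $A$-definable. So $p(\C)$ is convex.

Call a definable initial segment $\gamma$ of $X$ \emph{bad} if it is a gap, or if there is a definable $Z$ which has infinitely many boundary points in $[x,y]$ whenever $x\in\gamma$ and $y\notin\gamma$. It suffices to show that no bad segment separates two points of $p(\C)$. Indeed, suppose $Z$ has infinitely many boundary points in $p(\C)$. By saturation infinitely many lie in some $[c,d]\subseteq p(\C)$. The set of $x$ for which $[c,x]$ contains only finitely many of them is then a bad segment separating $c$ from $d$. And if $Z$ changes truth value on an interval containing no boundary point, it defines a gap there.

Suppose a bad segment separates two points of $p(\C)$. Include it in an $A$-definable family $\Gamma$ of bad segments. We claim that every interval has a subinterval which no member of $\Gamma$ separates.

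Pass to an open subinterval $J$ of least dimension. A definable set has only finitely many boundary points in $J$, since otherwise the complement of its boundary would have infinitely many components of dimension $\dim J$. So the members of $\Gamma$ which separate $J$ are gaps. If they separated every subinterval, then $J$ together with these gaps would be a definable dense order in which $J$ is dense and codense. This proves the claim.

Now let $E$ relate two points when no member of $\Gamma$ separates them. By the claim, the set of points with singleton classes contains no interval. So the class of $e$ is infinite, hence $A$-definable, and it contains $p(\C)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{tower}
Every element of an $A$-definable linear order is interdefinable over $A$ with a tower over $A$. Hence so is every finite tuple from the home sort.
\end{lemma}
\begin{proof}
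Let $a\in X\setminus\cl(A)$; we induct on $\dim X$. Choose $e\in\cl(Aa)\setminus\cl(A)$ in an $A$-definable linear order of least possible dimension. Identify points of that order when only finitely many points lie between them. This relation is definable, its classes are finite, and the quotient is dense. After passing to the quotient, $\tp(e/A)$ is a line by Lemma~\ref{minimal}.

Write $e=\pi(a)$, with $\pi$ an $A$-definable partial function on $X$. Only finitely many fibers of $\pi$ have dimension $\dim X$. After applying an automorphism over $A$, we may assume that the fiber over $e$ is not one of them. Apply the inductive hypothesis to this fiber, over $Ae$.
\end{proof}

\begin{lemma}\label{rank}
\begin{enumerate}
\item If $\bar e$ and $\bar d$ are towers over $A$ and $\bar d\subseteq\cl(A\bar e)$, then $|\bar d|\le|\bar e|$.
\item If $B\subseteq D$ are finite, there is $\rho\in\omega$ with the following property. Whenever $u_1,\dots,u_m$ realize lines over $D$, every tower over $B$ inside $\cl(D\bar u)$ has length at most $m+\rho$.
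\end{enumerate}
\end{lemma}
\begin{proof}
Let $j$ be least with $d_1\in\cl(Ae_{\le j})$. By Lemma~\ref{link}, $d_1$ and $e_j$ are interdefinable over $Ae_{<j}$. Deleting $e_j$ from $\bar e$ therefore leaves a tower over $Ad_1$ with the same closure, and (1) follows by induction. For (2), let $\rho$ be the length of a tower over $B$ whose closure contains $D$.
\end{proof}

\subsection{Nonsimple and Unrooted Lines}

\begin{definition}
A line is \emph{nonsimple} if it has a link to itself other than the identity.

A line $r$ is \emph{unrooted} if its parameter set is a tower $\bar e$ over $\emptyset$, it is nonisolated, and it is not linked over $\bar e$ to any extension of a line over $\emptyset$.

$T$ is \emph{trivial} if, whenever $a_1,a_2,b$ realize lines over a set $A$ and $b\in\cl(Aa_1a_2)$, we have $b\in\cl(Aa_1)\cup\cl(Aa_2)$.
\end{definition}

\begin{lemma}\label{nonsimple}
\begin{enumerate}
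\item If $T$ has a nonsimple line, then it has a tame, nonisolated, nonsimple line over a finite set.
\item If $T$ is not trivial, then it has a tame nonsimple non-cut over a finite set.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f$ link $p$ to itself. Inverting $f$ if necessary, assume $f(x)>x$. Choose $c,d\models p$ with $f^n(c)<d$ for all $n$. Let $B$ be a finite set defining $c$, $d$, the order and $f$. Consider the points which lie above every $f^n(c)$ and below every $B$-definable upper bound of this sequence. They form a tame nonisolated line over $B$ which $f$ preserves.

(2) Let $b=F(a_1,a_2)$ witness nontriviality. By Lemma~\ref{link}, $F$ is locally strictly monotone in each variable at $(a_1,a_2)$. Choose bounded intervals around $a_1,a_2,b$ in their lines, taking each endpoint outside the closure of $Aa_1a_2$ and the earlier endpoints. By Lemma~\ref{rank}, $a_1$ and $a_2$ remain independent over $A$ and the endpoints. By cell decomposition, $F$ is continuous and strictly monotone in each variable on a box around $(a_1,a_2)$. Reversing orders as needed, assume it is increasing in both.

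For $z$ slightly above $b$, define $x$ and $y$ by $F(x,a_2)=z=F(a_1,y)$, and put $h(z)=F(x,y)$. On some interval $(b,c]$ the function $h$ is continuous and increasing, $h(z)>z$, and $h(z)\to b$ as $z\to b$. Let $B$ be a finite set defining all of this. The set $\cl(B)\cap(b,c]$ is closed under $h^{-1}$, so it has no least element. The points between $b$ and this set form a tame non-cut which $h$ preserves.
\end{proof}

\subsection{Borel Complexity}

$\Mod(T)$ is the standard Borel space of models of $T$ with universe $\omega$. We write $E\le_B F$ if some Borel map $\phi$ satisfies $xEy\iff\phi(x)F\phi(y)$. A relation is \emph{smooth} if it reduces to equality of reals. The relation $F_2$ holds between two sequences of reals when they have the same range. $T$ is \emph{Borel complete} if every isomorphism relation on countable structures reduces to $(\Mod(T),\cong)$. It is \emph{small} if it has countably many complete types over $\emptyset$.

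We use two known facts. Isomorphism of countably infinite linear orders is Borel complete \cite{FS}. If $T$ is not small, then $F_2\le_B(\Mod(T),\cong)$ \cite{MarkerB}.

\subsection{Proof Overview}

When there are no nonsimple or unrooted lines, every model is atomic over its realizations of lines over $\emptyset$. The order types of those lines then classify the model. This is Section~3.

In Section~4 we first construct a replacement for prime models, the \emph{hull} of a countable set. Given a nonsimple line, we code a linear order by its Archimedean classes. Given an unrooted line $r_x$, we code an order by the set of $x$ for which $r_x$ is realized. Both codes use finitely many parameters, which an isomorphism may move. We show that any isomorphism between the coding models yields a link carrying a convex part of one code onto a tail of the other. For suitably chosen orders this is enough to recover the original order.

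\section{No Nonsimple or Unrooted Lines}

\textbf{Throughout this section, $T$ has no nonsimple lines.} By Lemma~\ref{nonsimple}, $T$ is trivial. There is also at most one link between any two lines.

\subsection{The Lines over the Empty Set Determine the Model}

\begin{lemma}\label{trivial}
Let $p$ be a line over $A$. Let $Z$ be a set whose elements realize lines over $A$ or lie in $\cl(A)$.
\begin{enumerate}
\item A realization of $p$ in $\cl(AZ)$ lies in $\cl(Az)$ for some $z\in Z$.
\item Suppose that to some elements $z\in Z$ we attach an element $z^*$ which realizes a line over $Az$ or lies in $\cl(Az)$. Let $Z^*$ be the set of these. A realization of $p$ in $\cl(AZZ^*)$ lies in $\cl(Az)$ or $\cl(Azz^*)$ for some $z\in Z$.
\item The increasing $m$-tuples from $p(\C)$ are towers over $A$, all of the same type. If $D\supseteq A$ is finite, then $\cl(D)\cap p(\C)$ is finite.
\end{enumerate}
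\end{lemma}
\begin{proof}
Let $b\models p$. For (1), take $Z$ minimal with $b\in\cl(AZ)$. Two distinct elements $z_1,z_2\in Z$ would contradict triviality over $A\cup(Z\setminus\{z_1,z_2\})$.

For (2), we may assume $b\notin\cl(AZ)$. By (1) over $AZ$, we have $b\in\cl(AZz^*)$ for a single $z$. By (1) over $Az$, we then have $b\in\cl(Azz^*)$.

For (3), part (1) and the absence of nonsimple lines give $\cl(A\bar x)\cap p(\C)=\bar x$ for tuples $\bar x$ from $p(\C)$. Now use Lemmas~\ref{link} and~\ref{rank}.
\end{proof}

If $s$ is a line over $\emptyset$ and $M$ is countable, then $s(M)$ is dense between any two of its points. So it has one of six order types: $0$, $1$, $\eta$, $1+\eta$, $\eta+1$ or $1+\eta+1$, where $\eta$ is the order type of $\mathbb Q$.

\begin{lemma}\label{invariants}
Suppose $T$ has no unrooted lines. Countable models $M$ and $N$ are isomorphic if and only if $s(M)\cong s(N)$ as linear orders for every line $s$ over $\emptyset$.
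\end{lemma}
\begin{proof}
Assume the orders agree. Choose one line over $\emptyset$ from each class of linked lines, and let $A_M$ and $A_N$ be the sets of their realizations in $M$ and $N$. By Lemmas~\ref{link} and~\ref{trivial}, order isomorphisms on the chosen lines combine to an elementary bijection $A_M\to A_N$. Countable atomic models are unique, so it suffices to show that $M$ is atomic over $A_M$.

By Lemma~\ref{tower}, we need only consider a tower $\bar e$ over $\emptyset$ in $M$. Let $r=\tp(e_j/e_{<j})$. If $r$ is linked to an extension of a line over $\emptyset$, then $e_j\in\cl(A_Me_{<j})$. Otherwise $r$ is isolated, since it is not unrooted, and by Lemma~\ref{trivial}(1) it is complete over $A_Me_{<j}$. In both cases $\tp(e_j/A_Me_{<j})$ is isolated.
\end{proof}

\subsection{The Complexity of Isomorphism}

\begin{thm}
Suppose $T$ has no nonsimple or unrooted lines. If $T$ is not small, then $(\Mod(T),\cong)$ is Borel equivalent to $F_2$. If $T$ is small, then $(\Mod(T),\cong)$ is smooth. In that case, let $n$ and $c$ count the non-cuts and the cuts over $\emptyset$, up to links. Then $T$ has $3^n6^c$ countable models if both are finite, and $2^{\aleph_0}$ otherwise.
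\end{thm}
\begin{proof}
For each $\emptyset$-definable linear order $X$ and each $e\in X(M)$, record $X$, the type $s=\tp(e)$, and whether $s(M)$ has a least point, a greatest point, or only one point. These records form a countable set which can be enumerated in a Borel way. By Lemma~\ref{invariants} the set is a complete invariant. So $(\Mod(T),\cong)\le_B F_2$, and Marker's theorem finishes the case where $T$ is not small. If $T$ is small, there are only countably many possible records, so the invariant is a real.

We now count models for small $T$. If $s(M)$ is nonempty, it has no endpoint on a closed side of $s$. This leaves one possible order type for an isolated line, three for a non-cut, and six for a cut.

To see that all choices occur, pick a set of the desired order type in one line from each nonisolated class, and let $A$ be the union. For each open side of each of these lines, consider the extension to $A$ lying beyond all the chosen points on that side. By Lemma~\ref{trivial} it is complete, and it is nonisolated. There are countably many such types, and a countable model containing $A$ which omits them has the desired invariants.
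\end{proof}

\section{A Nonsimple or Unrooted Line}

We now prove part (3) of Theorem~\ref{main}. The first two subsections apply to every $T$ as in that theorem.

\subsection{Hulls}

Call an infinite definable dense order \emph{almost o-minimal} if its definable subsets are finite unions of convex sets and every definable family of its gaps is finite. If such an order is $A$-definable, then all its definable gaps are $A$-definable. So all its nonalgebraic types over $A$ are lines.

\begin{lemma}\label{image}
Every infinite $A$-definable linear order has a subset which maps $A$-definably onto an $A$-definable almost o-minimal order.
\end{lemma}
\begin{proof}
Among the infinite $A$-definable linear orders which are such images, choose $Y$ of least dimension. As in Lemma~\ref{tower}, we may take $Y$ dense. By Lemma~\ref{minimal}, every nonalgebraic type over $A$ in $Y$ is a line. A definable gap separates no such type, so it is $A$-invariant and hence $A$-definable. By saturation, a definable family of gaps is finite. Similarly, the boundary of a definable set meets each type in a finite set, so it is finite. These two facts imply that each definable set has finitely many convex components.
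\end{proof}

\begin{definition}
A line is \emph{free} if it is isolated, or if it is a non-cut which is not tame and is contained in a definable almost o-minimal convex set. A tower is \emph{free} if each of its steps realizes a free line.

A \emph{hull} of a countable set $A$ is a countable model $M$ containing $A$ such that, for every tower $\bar e$ over $A$ in $M$, the lines over $A\bar e$ realized in $M$ are exactly the free ones.
\end{definition}

Freeness depends only on the set of realizations of a line, and links preserve it. There are only countably many free lines over a countable set. Cuts and tame non-cuts are never free.

\begin{lemma}\label{swap}
If $\bar e$ is a free tower over $A$, then every tower over $A$ inside $\cl(A\bar e)$ is free.
\end{lemma}
\begin{proof}
First let $q$ be a line over $A$ realized in $\cl(A\bar e)$. Take the least $j$ such that $\cl(Ae_{\le j})$ realizes $q$. Then $q$ is complete over $Ae_{<j}$ and is linked to the type of $e_j$, so $q$ is free.

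Now let $d\in\cl(A\bar e)$ realize a line over $A$, and let $j$ be least with $d\in\cl(Ae_{\le j})$. We show that deleting $e_j$ leaves a free tower over $Ad$. The lemma then follows by induction. Steps after $j$ are unchanged. So fix $i<j$ and put $A'=Ae_{<i}$, $c=e_i$ and $p=\tp(c/A')$. By the first paragraph, $\tp(d/A'c)$ is free. We must show that $\tp(c/A'd)$ is free.

This is clear if $\cl(A'd)$ omits $p$. Otherwise, applying a link, we may assume $d\models p$. Let $G$ be the group of links from $p$ to itself. Since $p$ is complete, the truth of $g(x)<h(x)$ does not depend on $x\models p$. So the members of $G$ are increasing, $G$ is linearly ordered, and inversion reverses this order. We have $\cl(A'c)\cap p(\C)=Gc$, and $gc<d$ if and only if $c<g^{-1}d$.

Suppose $d$ lies between two points of $Gc$. Then $\tp(d/A'c)$ is tame and free, hence isolated. So $d$ lies between consecutive points of $Gc$. Then $c$ lies between consecutive points of $Gd$, and $\tp(c/A'd)$ is isolated.

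Otherwise, say $d>Gc$. If $G$ were nontrivial, $\tp(d/A'c)$ would be open on the left. It would then be a cut or a tame non-cut, according as $p$ is open or closed on the right, and neither is free. So $G$ is trivial, and $\tp(c/A'd)$ is the part of $p$ below $d$. If $p$ is closed on the left, this is isolated. If $p$ is open on the left, it is a non-cut, and it is not tame because $p$ is not. In both cases it is free.
\end{proof}

\begin{lemma}\label{hull}
Every countable set $A$ has a hull, unique up to isomorphism over $A$. A hull can be obtained as a Borel function of the type of an enumeration of $A$.
\end{lemma}
\begin{proof}
Uniqueness is a back-and-forth argument on towers. By Lemma~\ref{tower}, any new element is reached by finitely many steps realizing lines. Each such line is free, so its conjugate is realized in the other hull.

For existence, we first observe the following, for any tower $\bar e$ over $A$.
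\begin{quote}
$(*)$ Every $A\bar e$-definable almost o-minimal order contains a point of $\cl(A\bar e)$ or a free line over $A\bar e$.
\end{quote}
Indeed, if the order has no last point, the type at its right end is a line which is closed on the right. If that line is not free, it is a tame non-cut. An $A\bar e$-definable o-minimal set around it then has a nonempty proper $A\bar e$-definable subset, and so contains a point of $\cl(A\bar e)$.

Build a sequence $e_0,e_1,\dots$ whose finite initial segments are free towers, so that every free line over each $Ae_{<k}$ is realized in $D=\cl(Ae_0e_1\dots)$. This is possible because a free line which is not yet realized remains a free line over the current set. For the same reason, $D$ realizes every free line over $A\bar d$, for any tower $\bar d$ in $D$. By Lemma~\ref{swap} it realizes no other lines over $A\bar d$.

It remains to see that $D$ is a model. We show by induction on dimension that each nonempty $D$-definable subset $X$ of the home sort meets $D$. This is clear for finite $X$. Otherwise Lemma~\ref{image} maps a subset of $X$ onto an almost o-minimal order $Y$. By $(*)$, every infinite $D$-definable convex subset of $Y$ meets $D$, so $Y\cap D$ is infinite. The fiber over some point of $Y\cap D$ has smaller dimension than $X$, and so it meets $D$.

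Finally, by saturation, the statement that a formula defines an o-minimal or almost o-minimal order is a countable Boolean combination of first-order conditions on its parameters. Each free line is given by a formula or by an end of an almost o-minimal order. So the free lines can be listed, and the construction carried out, in a Borel way.
\end{proof}

\begin{remark}\label{strict}
The proof of Lemma~\ref{swap} also works with ``isolated'' in place of ``free.'' So does the proof of Lemma~\ref{hull}, provided $(*)$ holds in this stronger form. We call the resulting model a \emph{strict hull}.
\end{remark}

\subsection{Orders Which Can Be Read from a Tail}

For a countably infinite linear order $L$, let $W(L)$ be the sum of $\omega$ copies of
\[
3+\eta+\sum_{l\in L}(\eta+2+\eta)+\eta+4+\eta .
\]
The map $L\mapsto W(L)$ is Borel and preserves isomorphism.

\begin{lemma}\label{orders}
If a nonempty final segment of $W(L')$ is isomorphic to a convex subset of $W(L)$ or of its reverse, then $L\cong L'$.
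\end{lemma}
\begin{proof}
A \emph{run} is a maximal finite convex set. A \emph{window} is an interval from a run of size $3$ to a later run of size $4$, with no run of size $3$ or $4$ in between. In $W(L)$, the runs of size $2$ in any window have order type $L$. In the reverse of $W(L)$, windows contain no run of size $2$. A nonempty final segment of $W(L')$ contains a window with a copy of $\eta$ on each side of it, and the isomorphism carries this to a window.
\end{proof}

\subsection{A Nonsimple Line}

Let $p$ be a nonsimple line over $B$. The \emph{Archimedean class} of $x\models p$ is the convex hull of $\cl(Bx)\cap p(\C)$. These classes partition $p(\C)$. Following \cite{RS}, call $p$ \emph{faithful} if, whenever $x_1,\dots,x_m$ lie in distinct classes, $\cl(B\bar x)$ meets no other class. In that case increasing $m$-tuples from distinct classes are towers over $B$, all of the same type.

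\begin{lemma}\label{faithful}
If $T$ has a nonsimple line, then it has a tame, nonisolated, faithful line over a finite set.
\end{lemma}
\begin{proof}
Suppose $T$ is trivial. The proof of Lemma~\ref{trivial}(1) uses only triviality, and shows that every nonsimple line is faithful. So Lemma~\ref{nonsimple}(1) suffices.

Otherwise Lemma~\ref{nonsimple}(2) gives a tame non-cut $p$ over a finite $B$, with a link $f\ne\mathrm{id}$ to itself. Assume $p$ is closed on the right. We show by induction on $m$ that if $x_1<\dots<x_m$ lie in distinct classes, then $x_m>\cl(Bx_{<m})\cap p(\C)$. It follows that all such $m$-tuples have the same type.

Suppose this holds up to $m$, and let $x_{m+1}$ lie in a higher class. For $j<m$, replacing $x_j$ by $f(x_j)$ does not change the type of $(x_j,\dots,x_m)$. So $\tp(x_j/Bx_{j+1}\dots x_m)$ is preserved by $f$ and has no endpoint in $p(\C)$. It is bounded above and $p$ is open on the left, so it is a cut. Now add $x_{m-1},\dots,x_1$ to $Bx_m$ one at a time. Since no cut is linked to a non-cut, the non-cut $\tp(x_{m+1}/Bx_m)$ stays complete. This finishes the induction.

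If $z\in\cl(B\bar x)$ lay in a new class, then $z$ and $f(z)$ would have the same type over $B\bar x$, which is absurd.
\end{proof}

Fix such a line $p$ over $B$. Suppose the class of $x\models p$ misses $\cl(D)$, where $D\supseteq B$. Then $\tp(x/D)$ is a union of classes, and by saturation it has no first or last class. It has no endpoint in $p(\C)$, and $p$ is nonisolated, so it is nonisolated. It is also tame. In particular, \emph{it is not free}.

\begin{lemma}\label{classes}
Let $D\supseteq B$ be finite. Then $\cl(D)$ meets only finitely many classes. If the classes of $u$ and $v$ miss $\cl(D)$ and $v\in\cl(Du)$, then $u$ and $v$ lie in the same class.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{rank}(2). For the second, let $g$ be the link over $D$ with $g(u)=v$, and suppose the classes differ. Choose realizations $u_1<u_2<\cdots$ of $\tp(u/D)$ far enough apart that the elements $u_j$ and $g(u_j)$ all lie in distinct classes. Then $\cl(Du_1\dots u_m)$ contains a tower over $B$ of length $2m$. For large $m$ this contradicts Lemma~\ref{rank}(2).
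\end{proof}

\begin{thm}\label{caseA}
If $T$ has a nonsimple line, then $T$ is Borel complete.
\end{thm}
\begin{proof}
Given $L$, choose an increasing sequence $I=(x_i:i\in W(L))$ from distinct classes of $p$. Let $M_L$ be the hull of $A=B\cup I$. By faithfulness and Lemma~\ref{hull}, the map $L\mapsto M_L$ is Borel and preserves isomorphism. A class containing no $x_i$ misses $\cl(A)$, so the types of its elements over $A$ are not free. Hence the classes of $p(M_L)$ have order type $W(L)$.

Suppose $M_{L'}\cong M_L$, and write $M=M_L$. Let $B'$ and $p'$ be the images of $B$ and $p$ under an isomorphism $M_{L'}\to M$. The classes of $p'(M)$ have order type $W(L')$. We will link part of $p$ to a final segment of $p'$.

Choose a tower $\bar e$ over $A$ in $M$ with $B'\subseteq\cl(A\bar e)$. It is free, so each step is given by an isolating formula or by an end of an almost o-minimal order. Choose a finite $I_0\subseteq I$ such that the formula and order for each step $j$ are defined over $BI_0e_{<j}$, and such that $B'\subseteq\cl(BI_0\bar e)$.

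Let $x_i\notin I_0$. Then $\bar e$ is still a free tower over $A\setminus\{x_i\}$: an isolated step stays isolated, and the restriction of a non-tame end type is a non-tame end type. The type of $x_i$ over $A\setminus\{x_i\}$ contains the whole class of $x_i$ and is not free. By Lemma~\ref{swap},
\begin{equation}\label{miss}
\text{the class of $x_i$ misses }\cl\big((A\setminus\{x_i\})\,\bar e\big).
\end{equation}

Put $D=BB'I_0\bar e$. Let $q'$ be the extension of $p'$ to $D$ lying above $\cl(D)\cap p'(\C)$. It is a union of classes. It is realized in $M$, because $\cl(D)$ meets finitely many classes and $W(L')$ has no last point. Since $M$ is a hull, every class of $p'(M)$ meets $\cl(A\bar e)$. So $q'$ is realized in $\cl(DI)$.

Add elements of $I$ to $D$ one at a time, and stop just before $q'$ becomes realized in the closure. Now $D$ is still finite, $q'$ is complete over $D$, and there is a link $g$ from $q=\tp(x_i/D)$ to $q'$ for some $x_i\notin D$. By \eqref{miss}, $q$ is also a union of classes.

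The link respects classes. For if $u,v\models q$ and $v\in\cl(Bu)$, then $g(v)\in\cl(Dg(u))$, so $g(u)$ and $g(v)$ lie in one class by Lemma~\ref{classes} applied to $p'$. The same argument applies to $g^{-1}$. Thus $g$ induces a monotone bijection from a convex subset of $W(L)$ onto a nonempty final segment of $W(L')$. By Lemma~\ref{orders}, $L\cong L'$.
\end{proof}

\subsection{An Unrooted Line}

\textbf{In this subsection, $T$ has an unrooted line and no nonsimple lines.} Lemma~\ref{trivial} therefore applies.

If there is an unrooted cut, choose one over a tower of least length. Otherwise choose any unrooted line over a tower of least length. The tower is nonempty; write it as $Bx$, where $x$ is its last entry. Put $p=\tp(x/B)$ and call the chosen line $r_x$. Each $x'\models p$ has a conjugate line $r_{x'}$.

\begin{lemma}\label{unlinked}
\begin{enumerate}
\item $r_x$ is not linked over $Bx$ to an extension of a line over $B$. Hence it is complete over $Bx$ together with any further realizations of $p$.
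\item If $x\ne x'$, then $r_x$ and $r_{x'}$ are not linked over $Bxx'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $r_x$ is linked to an extension of a line $s$ over $B$. Since $\cl(Bx)$ contains at most one realization of $s$, the line $s$ is nonisolated, and it is a cut if $r_x$ is. By minimality, $s$ is linked to an extension of a line over $\emptyset$. Then so is $r_x$, a contradiction. The second assertion follows from Lemma~\ref{trivial}(1).

(2) Suppose they are linked. All increasing pairs from $p$ have the same type, so there are uniformly definable links $g_{xx'}:r_x\to r_{x'}$ for all $x,x'\models p$, with $g_{xx}=\mathrm{id}$. By (1) and uniqueness of links, $g_{x'x''}\circ g_{xx'}=g_{xx''}$. Taking $x<x'<x''$ shows that these links are increasing. So
\[
(x,y)\preceq(x',y')\iff g_{xx'}(y)\le y'
\]
is a relatively definable total preorder on the pairs with $x\models p$ and $y\models r_x$. By compactness it extends to a total preorder on a $B$-definable set.

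The class $e$ of $(x,y)$ lies in a $B$-definable linear order and is not in $\cl(B)$. By Lemma~\ref{tower}, some $e'\in\cl(Be)$ realizes a line over $B$. Since $e'\in\cl(Bxy)$, part (1) forces $e'=\sigma(x)$ for a $B$-definable function $\sigma$. But every $x'\models p$ occurs in a pair with the same class $e$, and all the pairs have the same type over $B$. So $\sigma$ is constant on $p$ and $e'\in\cl(B)$, a contradiction.
\end{proof}

Combining this with Lemma~\ref{trivial}(2), we see that $(x_1,\dots,x_m,y_1,\dots,y_m)$ is a tower over $B$ whenever the $x_j\models p$ are distinct and $y_j\models r_{x_j}$. This lets us extend part (1) to larger parameter sets.

\begin{lemma}\label{generic}
Let $D\supseteq B$ be finite and let $x\in p(\C)\setminus\cl(D)$. Then $r_x$ is not realized in $\cl(Dx)$, nor in $\cl(Dxz)$ for any $z$ realizing a line over $D$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_m$ be distinct conjugates of $x$ over $D$. If $\cl(Dx)$ realizes $r_x$, then $\cl(D\bar x)$ contains a tower over $B$ of length $2m$. For large $m$ this contradicts Lemma~\ref{rank}(2).

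If instead $\cl(Dxz)$ realizes $r_x$, then $r_x$ is linked over $Dx$ to a nonisolated extension $s_x$ of $s=\tp(z/D)$. As $\cl(Dx)$ contains at most one realization of $s$, the line $s_x$ is an initial or final segment of $s$. So the conjugates $s_{x_1},\dots,s_{x_m}$ have a common realization $z'$. Then $\cl(D\bar xz')$ contains a tower over $B$ of length $2m$, and we get the same contradiction.
\end{proof}

The line $r_x$ might be free, in which case hulls realize it. We then use strict hulls. Fix a countable set $S$ of realizations of lines over $\emptyset$, such that every formula belonging to a line over $\emptyset$ has a solution in $S$.

Given $L$, choose an increasing sequence $(x_i:i\in W(L))$ in a fixed nonalgebraic extension of $p$ to $BS$, and choose $y_i\models r_{x_i}$. Put
\[
A_L=B\cup S\cup\{x_i,y_i:i\in W(L)\}.
\]
By Lemmas~\ref{trivial} and~\ref{unlinked}, each $r_{x_i}$ is complete over $A_L\setminus\{y_i\}$. So the type of $A_L$ is determined by the order $W(L)$.

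\begin{lemma}\label{strictexists}
If $T$ has no unrooted cut, then $A_L$ has a strict hull.
\end{lemma}
\begin{proof}
We verify the condition in Remark~\ref{strict}. Let $\bar e$ be a tower over $A_L$. Suppose $Y$ is an $A_L\bar e$-definable almost o-minimal order with no algebraic or isolated type over $A_L\bar e$. The parameters of $Y$ can be included in a finite sequence from $A_L\bar e$ in which each term lies in a linear order defined over the earlier terms. By Lemma~\ref{tower}, $Y$ is therefore defined over a tower $\bar a$ over $\emptyset$ inside $\cl(A_L\bar e)$.

There is no algebraic or isolated type over $\bar a$ in $Y$ either, since an isolated line stays isolated as long as the closure omits it. So $Y$ contains uncountably many lines over $\bar a$. Only countably many are non-cuts, so one is a cut. By hypothesis this cut is linked to an extension of a line $s$ over $\emptyset$. That extension is also a cut, and $\cl(\bar a)\cap s(\C)$ is finite, so $s$ is complete over $\bar a$. By compactness, the inverse link maps the solutions of some formula of $s$ into $Y$. Hence $Y$ meets $\cl(\bar aS)$, a contradiction.
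\end{proof}

\begin{thm}\label{caseB}
If $T$ has an unrooted line and no nonsimple lines, then $T$ is Borel complete.
\end{thm}
\begin{proof}
Let $M_L$ be the hull of $A_L$ if $r_x$ is a cut, and the strict hull otherwise. The map $L\mapsto M_L$ is Borel and preserves isomorphism. In both cases $M_L$ has the following property.
\begin{quote}
$(**)$ If $\bar e$ is a tower over $A_L$ in $M_L$, and a conjugate of $r_x$ with parameters in $\cl(A_L\bar e)$ is realized in $M_L$, then it is realized in $\cl(A_L\bar e)$.
\end{quote}

Call $x\in p(M_L)$ \emph{marked} if $M_L$ realizes $r_x$. Each $x_i$ is marked. If $x$ is not one of the $x_i$, then $\cl(A_Lx)$ omits $r_x$ by Lemmas~\ref{trivial}(2) and~\ref{unlinked}, so $x$ is not marked. Thus the marked points have order type $W(L)$.

Suppose $M_{L'}\cong M_L=M$, and let $B'$, $p'$ and $r'$ be the images of $B$, $p$ and $r$ in $M$. The marked points of $p'(M)$ have order type $W(L')$. Let $D$ consist of $B$, $B'$, and a finite tuple from the home sort of $M$ which defines $B'$. Choose a marked $x'\in p'(M)$ above the finite set $\cl(D)\cap p'(\C)$.

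By $(**)$, the line $r'_{x'}$ is realized in $\cl(A_LDx')$. By Lemma~\ref{generic}, it is complete over $Dx'$, and it is not realized in $\cl(Dx'z)$ for $z\in S$ or $z=x_i$. So Lemma~\ref{trivial}(2) gives an $i$ such that it is realized in $\cl(Dx'x_iy_i)$. Applying Lemma~\ref{generic} over $Dx_i$, we conclude that $x'\in\cl(Dx_i)$.

There is therefore a link $g$ from $q=\tp(x_i/D)$ to $q'=\tp(x'/D)$ with $g(x_i)=x'$. By Lemma~\ref{generic}, both $r_{x_i}$ and $r'_{x'}$ are complete over $Dx_i$, and we have just seen that they are linked over it. The same then holds for $r_x$ and $r'_{g(x)}$, for every $x\models q$. So $x\in q(M)$ is marked if and only if $g(x)$ is marked.

Since $q'$ is a final segment of $p'$, the link induces a monotone bijection from a convex subset of $W(L)$ onto a nonempty final segment of $W(L')$. By Lemma~\ref{orders}, $L\cong L'$.
\end{proof}

Theorems~\ref{caseA} and~\ref{caseB} complete the proof of Theorem~\ref{main}.

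\section{Corollaries}

\subsection{The Number of Countable Models}

\begin{cor}
A theory as in Theorem~\ref{main} has $2^{\aleph_0}$ or $3^n6^c$ countable models. More generally, Vaught's conjecture holds for the theory of any structure in a countable language which is interpretable in a dense o-minimal structure and which defines, with parameters, a linear order on its universe.
\end{cor}
\begin{proof}
The first assertion is immediate from Theorem~\ref{main}. For the second, we may assume the theory is small. Every model contains a tuple defining a linear order, and there are countably many types of such tuples. Naming one gives a theory as in Theorem~\ref{main}. If all these theories have finitely many countable models, the original theory has at most $\aleph_0$. If one has $2^{\aleph_0}$, so does the original theory, since a countable model has only countably many such expansions.
\end{proof}

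The second assertion applies, for example, to circularly ordered structures.

\subsection{Naming Constants}

\begin{cor}
Let $T$ be as in Theorem~\ref{main}, and let $T'$ be obtained by naming a finite tuple $\bar c$ from the home sort. Then $T$ is Borel complete if and only if $T'$ is.
\end{cor}
\begin{proof}
In cases (1) and (2) of Theorem~\ref{main}, isomorphism is Borel and so is not Borel complete. It thus suffices to show that $T$ and $T'$ fall under case (3) together. The existence of a nonsimple line does not depend on constants, so assume there is none.

A tower over $\bar c$ continues a tower for $\bar c$ over $\emptyset$. Hence an unrooted line of $T'$ is unrooted in $T$. Conversely, suppose $T$ has an unrooted line, and choose $B$, $p$ and $r_x$ as in Section~4.4. For $x\notin\cl(B\bar c)$, Lemma~\ref{generic} with $D=B\bar c$ shows that $r_x$ gives an unrooted line of $T'$.
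\end{proof}

\subsection{Definable Groups}

\begin{cor}
Let $T$ be as in Theorem~\ref{main}. If some infinite definable set of tuples from the home sort carries a definable group operation, then $T$ is Borel complete.
\end{cor}
\begin{proof}
Let the group $G$ be defined over $A$. Define the rank of a tuple to be the length of a tower interdefinable with it. By Lemma~\ref{rank} this is well defined and additive. The proof of Lemma~\ref{tower} shows that it is bounded on $G$; let $n\ge1$ be its largest value over $A$.

Choose $a\in G$ of rank $n$ over $A$, and a conjugate $b$ of rank $n$ over $Aa$. Then $ab$ has rank $n$ over each of $A$, $Aa$ and $Ab$. So the first entry $e$ of a tower for $ab$ over $A$ lies in neither $\cl(Aa)$ nor $\cl(Ab)$.

Let $(a_i)$ and $(b_j)$ be towers for $a$ and $b$ over $A$. Choose $i+j$ least with $e\in\cl(Aa_{\le i}b_{\le j})$. Then $i,j\ge1$, and $a_i$, $b_j$ and $e$ contradict triviality over $Aa_{<i}b_{<j}$. By Lemma~\ref{nonsimple} there is a nonsimple line, and Theorem~\ref{caseA} applies.
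\end{proof}

No compatibility between the group operation and the order is assumed here.

\end{document}
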